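\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MI}{\mathbf{I}}
\newcommand{\bPhi}{\overline{\Phi}}
\newcommand{\bM}{\overline{M}}

\begin{document}
\title{On Mutual Information, Hamming Balls, and the Most Informative
Boolean Function of Small Mean}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the fixed-mean version of the most informative Boolean
function problem: among Boolean functions $f$ of mean $a$, maximize the
mutual information between $f(\mathbf X)$ and a noisy copy of the uniform
string $\mathbf X$. We solve its dimension-free form for all small $a$.
For each noise level there is $a_0>0$ such that, for $a\le a_0$, the
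supremum is exactly the mutual information of a Gaussian half-space.
Hamming balls approach this value, and no function of finitely many
variables attains it. The result holds for every binary-input symmetric
channel except the erasure channel, for which it is false. The proof
combines an entropic level-$1$ inequality, obtained by Yu's tilting
method, with a flow of random restrictions. We also characterize all
optimizing sequences.
\end{abstract}

\section{Introduction}

How much a single bit computed from a random string can reveal about a
noisy copy of that string is a basic question in information theory and
in the analysis of Boolean functions. This paper concerns bits that have
a prescribed small probability of being $1$.

Let $\mathbf X$ be uniform on $\{\pm1\}^n$, and send its coordinates
independently through a binary-input symmetric channel. We use the
standard description of such a channel. The $i$-th output is
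$Y_i=(R_i,X_i\xi_i)$, where the pairs $(R_i,\xi_i)$ are independent of
$\mathbf X$ and are i.i.d.\ copies of a pair
$(R,\xi)\in[0,1]\times\{\pm1\}$ with $\E[\xi\mid R]=R$. Put
\[
\theta:=\E R^2,
\]
and assume $0<\theta<1$. The binary symmetric channel with crossover
probability $(1-\rho)/2$ has $R\equiv\rho$ and $\theta=\rho^2$. Erasure
channels are those with $R\in\{0,1\}$ almost surely.

Given $f:\{\pm1\}^n\to[0,1]$ of mean $a$, let $U$ be a bit that equals
$1$ with probability $f(\mathbf X)$, independently of the channel noise.
The mutual information between $U$ and $\mathbf Y$ is
\[
\MI[f]:=H(a)-\E H\bigl(\E[f(\mathbf X)\mid\mathbf Y]\bigr),
\]
where $H$ is the binary entropy in nats. For dyadic $a\in(0,1)$, define
\[
\mathcal I(a):=\sup_n\ \max\bigl\{\MI[f]:\
f:\{\pm1\}^n\to\{0,1\},\ \E f=a\bigr\}.
\]
Since $\mathcal I(1-a)=\mathcal I(a)$, we may take $a\le1/2$. The
classical estimate is due to Erkip \cite{Erkip}; see also \cite{CK}.

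\begin{thm}[Erkip's Bound]\label{thm:erkip}
For the binary symmetric channel, $\mathcal I(a)\le\theta H(a)$.
\end{thm}

Hamming balls give a lower bound. Let $Z,Z'$ be independent standard
Gaussians, with density $\phi$, distribution function $\Phi$, and tail
$\bPhi=1-\Phi$. Let $t=\bPhi^{-1}(a)$. The mutual information between
$1\{Z>t\}$ and $\sqrt\theta Z+\sqrt{1-\theta}Z'$ is
\begin{equation}\label{eq:G}
G_\theta(a):=H(a)-\E H\Bigl(\bPhi\Bigl(
\frac{t-\sqrt\theta Z}{\sqrt{1-\theta}}\Bigr)\Bigr).
\end{equation}
The central limit theorem gives $\mathcal I(a)\ge G_\theta(a)$; see
Section~\ref{sec:seq}.

\begin{problem}\label{prob:main}
What is $\mathcal I(a)$? In particular, does it coincide with
$G_\theta(a)$ for all small $a$?
\end{problem}

The problem goes back to Courtade and Kumar \cite{CK}, who worked with
the binary symmetric channel. They conjectured that dictators are optimal
when the mean is unconstrained. After partial results such as
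\cite{Sam}, this was proved in 2026 \cite{Chen,KyTran,MB,OpenAI}, which
determines $\mathcal I(1/2)$. For small $a$, even the sharp contraction
theorem of \cite{OpenAI}, which takes $H(a)$ into account, improves
Theorem~\ref{thm:erkip} only by $O(H(a)^2)$.

Courtade and Kumar also proposed that initial segments of the
lexicographic order are optimal at each fixed mean. Kindler, O'Donnell,
and Witmer \cite{KOW} refuted this. They treated the analogous problems
on the sphere and in Gaussian space, where half-spaces are optimal by
Borell's theorem \cite{Borell}, and left the cube open. The invariance
principle \cite{MOO} transfers Borell's theorem to the cube, but only for
functions of small influences and only up to an error.

As $\rho\to0$, the problem becomes that of maximizing the level-$1$
Fourier weight. Yu \cite{Yu} solved this limiting problem for small $a$.
His idea is that, after a large exponential tilt, the fourth-order
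deficit in the Laplace transform of a Rademacher sum outweighs the error
of the normal approximation. We use this idea to answer
Problem~\ref{prob:main} for small $a$ at every noise level.

\subsection{Our Contributions}
\begin{enumerate}
\item For every channel as above that is not an erasure channel, we prove
that
\[
\mathcal I(a)=G_\theta(a)\qquad\text{for all dyadic }a\le a_0,
\]
where $a_0>0$ depends only on a positive lower bound for
$1-\E R^4/\E R^2$. To our knowledge, this is the first interval of means
on which $\mathcal I$ has been determined for the binary symmetric
channel. We do not compute $a_0$.
\item We prove an entropic level-$1$ inequality which has the exact
Gaussian main term and an arbitrarily small quartic error.
\item We show that the optimizing sequences are precisely those that
approach linear threshold functions with vanishing weights.
\item We show that erasure channels must be excluded, and that $a_0$
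cannot be chosen uniformly as the noise vanishes.
\end{enumerate}

Two other ideas in the proof come from earlier work. The comparison of a
noisy channel with an erasure channel is due to Samorodnitsky \cite{Sam};
see also Polyanskiy and Wu \cite{PW}. We need a version with a remainder.
The use of a level-$1$ inequality along a martingale follows Eldan's
proof of Borell's theorem \cite{Eldan}; related arguments on the cube
appear in \cite{DMN,EMR}. The main additional difficulty is that the
Gaussian level-$1$ inequality fails on the cube when the martingale
reaches moderate values. This happens rarely, but the resulting error
must be absorbed completely, by a deficit that can be arbitrarily small.

\subsection{Preliminaries}

Let $I(a)=\phi(\Phi^{-1}(a))$ be the Gaussian isoperimetric profile. For
$g:\{\pm1\}^m\to[0,1]$, let $\hat g=(\hat g_i)_i$, where
$\hat g_i=\E[g(\mathbf X)X_i]$. Write
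\begin{gather*}
M(g):=\E g,\qquad \bM(g):=\min\{M(g),1-M(g)\},\qquad
b(g):=\|\hat g\|_2,\qquad Q(g):=\sum_i\hat g_i^4,\\
K(g):=Q(g)\bigl(M(g)^{-3}+(1-M(g))^{-3}\bigr),\qquad
d(g):=\bigl(I(M(g))-b(g)\bigr)_+ .
\end{gather*}
We set $K=0$ when $M\in\{0,1\}$, and omit the argument $g$ when it is
clear. Note that $|\hat g_i|\le\bM$ and $b\le1/2$. Replacing $g$ by $1-g$
does not change $\bM,b,Q,K$, or $d$. The quantity $K$ detects large
coefficients, and $d$ detects a shortfall in level-$1$ weight.

For $|e|\le1$, let
\begin{equation}\label{eq:h}
h(e):=\ln2-H\Bigl(\frac{1+e}2\Bigr)=\sum_{j\ge1}\frac{e^{2j}}{2j(2j-1)},
\qquad\text{so that}\qquad
\frac{e^2}2\le h(e)\le\frac{e^2}2+\frac{e^4}5 .
\end{equation}
Superadditivity of relative entropy gives the entropic form of Chang's
lemma \cite{IMR}:
\begin{equation}\label{eq:chang}
\sum_ih(\hat g_i/M)\le\ln(1/M).
\end{equation}
In particular, $K\le2b^2/M\le4M\ln(1/M)$ when $M\le1/2$.

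For a unit vector $c$, write $\ell_c=\sum_ic_iX_i$ and
$q(c)=\sum_ic_i^4$. We use two results of Yu
\cite[Theorem~4 and Lemma~1]{Yu}.

\begin{thm}[Yu]\label{thm:yu}
There is an absolute constant $T_0$ such that
$\E(\ell_c-s)_+<\E(Z-s)_+$ for all unit vectors $c$ and all $s\ge T_0$.
\end{thm}

\begin{lem}[Yu]\label{lem:yu}
Let $V_i$ be finitely many independent centered variables with
$\sum_i\E V_i^2=1$, $|V_i|\le r_i\le1/2$, and $\sum_ir_i^2\le8$. Let $F$
be $L_1$-Lipschitz on $\mathbb R$, and $C^2$ with $|F''|\le L_2$ away
from one point of $[-1,1]$. Then, for an absolute constant $C$,
\[
\Bigl|\E F\Bigl(\sum_iV_i\Bigr)-\E F(Z)\Bigr|
\le C\Bigl(L_1\sum_i|\E V_i^3|+(L_1+L_2)\sum_ir_i^4\Bigr).
\]
\end{lem}

We also need the following bound, proved in the Appendix by Haagerup's
method \cite{Haagerup}. See \cite{YuK} for related estimates at $s=0$.

\begin{lem}\label{lem:stoploss}
There is an absolute constant $C$ such that
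$|\E(\ell_c-s)_+-\E(Z-s)_+|\le Cq(c)$ for all unit vectors $c$ and all
$s\in\mathbb R$.
\end{lem}

These estimates apply to Fourier coefficients through the identity
\begin{equation}\label{eq:dual}
\langle\hat g,c\rangle=sM+\E(\ell_c-s)_+-D(g;c,s),\qquad
D(g;c,s):=\E\bigl[\,|g-1\{\ell_c>s\}|\,|\ell_c-s|\,\bigr].
\end{equation}
We have $I(M)=\min_s\{sM+\E(Z-s)_+\}$, with the minimum at
$t=\bPhi^{-1}(M)$. Hence, if $b>0$ and $c=\hat g/b$, then
\begin{equation}\label{eq:D}
0\le D(g;c,t)=\E(\ell_c-t)_+-\E(Z-t)_++I(M)-b .
\end{equation}
By Theorem~\ref{thm:yu} and Lemma~\ref{lem:stoploss}, it follows that
\begin{equation}\label{eq:level1}
b<I(M)\ \text{ if }0<M\le\bPhi(T_0),\qquad\quad
b\le I(M)+CQ/b^4\ \text{ if }b>0 .
\end{equation}

For a real function $F$ on the cube, let $F_u$ denote its random
restriction, in which each coordinate is independently fixed to a uniform
sign with probability $u$ and is left free otherwise. Let $M(F_u)$ be the
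mean of $F_u$ over the free coordinates. If $\mathbf W_j$ is the
level-$j$ Fourier weight of $f$, then
\begin{equation}\label{eq:fourier}
\E M(f_u)^2=\sum_{j\ge0}u^j\mathbf W_j,\qquad
\E b(f_u)^2=(1-u)\sum_{j\ge1}ju^{j-1}\mathbf W_j .
\end{equation}
Set $u_*:=2^{-14}$. We use two hypercontractive inequalities:
\begin{align}
\E M(F_u)^2&\le\|F\|_{1+u}^2 &&(0\le u\le1),\label{eq:hc1}\\
\E M(F_u)^r&\le\|F\|_2^r &&(r\in\{4,14\},\ u\le u_*).\label{eq:hc2}
\end{align}
The first is Bonami's inequality \cite[Ch.~9]{OD}. For the second, we may
take $F\ge0$, and Minkowski's inequality reduces the claim to one
variable. For $F=1+xX_1$ with $|x|\le1$, the left side is at most
$1+2^rux^2$ and the right side is at least $1+x^2$.

\subsection{Organization}

Section~\ref{sec:main} states and proves the two main theorems.
Section~\ref{sec:seq} describes the optimizing sequences.
Section~\ref{sec:comp} compares the result with earlier bounds and
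examines its hypotheses, and Section~\ref{sec:open} lists some questions.

\section{Gaussian Optimality at Small Means}\label{sec:main}

Our first theorem sharpens \eqref{eq:chang}. Its main term equals
$\ln\frac1M-\frac12\ln\ln\frac1M+O(1)$. The quartic term cannot be
omitted, since subcubes give equality in \eqref{eq:chang}.

\begin{thm}[Entropic Level-$1$ Inequality]\label{thm:entropic}
For every $\varepsilon>0$ there is $a_\varepsilon>0$ with the following
property. If $g:\{\pm1\}^m\to[0,1]$ has mean $M\in(0,a_\varepsilon]$ and
$e_i=\hat g_i/M$, then
\[
\sum_ih(e_i)\le\frac12\Bigl(\frac{I(M)}M\Bigr)^2+\varepsilon\sum_ie_i^4 .
\]
\end{thm}

\begin{thm}[Gaussian Optimality for Mutual Information]\label{thm:main}
For every $\eta\in(0,1)$ there are $a_0,c_0>0$ with the following
property. Suppose that the channel satisfies
\begin{equation}\label{eq:eta}
\E R^4\le(1-\eta)\,\E R^2 .
\end{equation}
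Then, for all $n$ and all $f:\{\pm1\}^n\to[0,1]$ of mean $a\in(0,a_0]$,
\begin{equation}\label{eq:main}
\MI[f]\le G_\theta(a)-c_0\,\theta\bigl(K(f)+d(f)^5\bigr)<G_\theta(a).
\end{equation}
Consequently $\mathcal I(a)=G_\theta(a)$ for every dyadic $a\le a_0$, and
this supremum is not attained.
\end{thm}

Condition \eqref{eq:eta} holds for some $\eta$ exactly when the channel
is not an erasure channel. For the binary symmetric channel one can take
$\eta=1-\rho^2$. Since $\theta^2\le\E R^4$, the condition implies
$\theta\le1-\eta$.

\subsection{Exponential tilting and the entropic level-$1$ inequality}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:entropic}]
It suffices to prove the bound with $2\varepsilon$ in place of
$\varepsilon$. Put $t=\bPhi^{-1}(M)$, $\tau=I(M)/M$, and
$q=\sum_ie_i^4$. We take $M$ small in terms of $\varepsilon$, so that $t$
is large and $t<\tau<t+1/t$. We may assume $\sum_ih(e_i)>\tau^2/2$.

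\medskip\noindent\emph{Case 1: $\varepsilon q\ge\ln(\tau\sqrt{2\pi})$.}
Since $M=\phi(t)/\tau$, inequality \eqref{eq:chang} gives
\[
\sum_ih(e_i)\le\frac{t^2}2+\ln(\tau\sqrt{2\pi})
\le\frac{\tau^2}2+\varepsilon q .
\]

\medskip\noindent\emph{Case 2: $\varepsilon q<\ln(\tau\sqrt{2\pi})$.}
In this case the constants in $O(\cdot)$ depend only on $\varepsilon$. By
\eqref{eq:level1} we have $\sum_ie_i^2\le\tau^2$, and by \eqref{eq:h} we
have $\sum_ie_i^2\ge\tau^2-q$.

Choose $A$ with $\tanh A\ge1/2$ and $\ln2-h(\tanh A)\le\varepsilon/16$.
Set $z_i=\operatorname{sgn}(e_i)\min\{\operatorname{artanh}|e_i|,A\}$.
Then
\begin{equation}\label{eq:z}
z_i=e_i+O(|e_i|^3),\qquad
z_ie_i-\ln\cosh z_i\ge h(e_i)-\varepsilon e_i^4 .
\end{equation}
Indeed, $z_ie_i-\ln\cosh z_i$ equals $h(e_i)$ if $|e_i|\le\tanh A$, and is
at least $h(\tanh A)$ otherwise. Define
\[
S=\sum_iz_iX_i,\qquad k_z=\sum_i\ln\cosh z_i,\qquad
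y=\tau t-\frac{\tau^2}2,\qquad s=k_z+y .
\]
Let $\E_z$ denote expectation under the tilted measure with density
$\exp(S-k_z)$, and let $p(x)=x_+\exp(-x)$. From
$\E[gS]\le sM+\E(S-s)_+$ we get
\begin{equation}\label{eq:tilt}
\sum_i(z_ie_i-\ln\cosh z_i)\le y+\frac{\exp(-y)}M\,\E_z\,p(S-s).
\end{equation}

The Gaussian counterpart of this inequality is an identity. Put
$x_0=\tau(\tau-t)\in(0,2)$ and
\[
N(v,x):=\E\,p(vZ+x)=\frac1v\int_0^\infty p(r)\,
\phi\Bigl(\frac{r-x}v\Bigr)\,dr .
\]
Tilting $\tau Z$ in the same way gives
\begin{equation}\label{eq:bench}
\frac{\exp(-y)}M\,N(\tau,x_0)=\frac{\tau\,\E(Z-t)_+}M=x_0,\qquad
y+x_0=\frac{\tau^2}2 .
\end{equation}
The integral formula shows that $N(\tau,x_0)\ge c/\tau$ and
$|\partial_vN|+|\partial_xN|\le C/v^2$, with absolute constants $c,C>0$.

Under the tilted measure, $S-s=v\sum_iV_i+x$, where
$V_i=z_i(X_i-\tanh z_i)/v$ and
\[
v^2=\sum_i\frac{z_i^2}{\cosh^2z_i}=\tau^2+O(q),\qquad
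x=\sum_i(z_i\tanh z_i-\ln\cosh z_i)-y=x_0+O(q).
\]
Because $q=O(\ln\tau)$, for small $M$ we have $v\in[\tau/2,2\tau]$ and
$|x|\le v$. The numbers $r_i=2|z_i|/v$ then satisfy the hypotheses of
Lemma~\ref{lem:yu}, and $|\E_zV_i^3|\le2z_i^4/v^3$. Apply that lemma to
$F(r)=p(vr+x)$, with $L_1=v$ and $L_2=2v^2$. This yields
\[
\E_z\,p(S-s)=N(v,x)+O(q/\tau^2)=N(\tau,x_0)\bigl(1+O(q/\tau)\bigr).
\]
Combining this with \eqref{eq:z}, \eqref{eq:tilt}, and \eqref{eq:bench},
we obtain $\sum_ih(e_i)\le\tau^2/2+\varepsilon q+O(q/\tau)$. The last
term is at most $\varepsilon q$ when $M$ is small.
\end{IEEEproof}

\subsection{Reduction to random restrictions}

For the remainder of this section we assume \eqref{eq:eta}. For
$\kappa\in[0,1)$ and $M\in(0,1)$, let
\[
\Psi_\kappa(M):=H(M)-G_\kappa(M),\qquad w_\kappa:=-\Psi_\kappa''.
\]
The function $\Psi_\kappa$ is symmetric about $1/2$, takes values in
$[0,\ln2]$, and extends continuously by $0$ at both endpoints. Also
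$\Psi_0=H$. For $|\beta|\le\min\{M,1-M\}$, put
\[
B_\kappa(M,\beta):=\Psi_\kappa(M)
-\tfrac12\bigl(\Psi_\kappa(M+\beta)+\Psi_\kappa(M-\beta)\bigr).
\]

We first compute $w_\kappa$. Let $t=\bPhi^{-1}(M)$,
$\psi=H\circ\bPhi$, and $T=(t-\sqrt\kappa Z)/\sqrt{1-\kappa}$, so that
$\Psi_\kappa(M)=\E\psi(T)$. In the variable $t$, the operator
$I(M)^2\partial_M^2$ becomes $\partial_t^2+t\partial_t$. Gaussian
integration by parts therefore gives
\begin{equation}\label{eq:pde}
2(1-\kappa)\,\partial_\kappa\Psi_\kappa(M)
=\E[\psi''(T)+T\psi'(T)]=-I(M)^2w_\kappa(M).
\end{equation}
We have $\psi''(x)+x\psi'(x)=-\phi(x)\lambda(x)$, where
$\lambda:=\phi/\Phi+\phi/\bPhi$. Completing the square in
$\E[\phi(T)\lambda(T)]$ yields
\begin{equation}\label{eq:w}
w_\kappa(M)=\frac{\sqrt{1-\kappa}\,\Lambda_\kappa(t)}{\phi(t)}>0,\qquad
\Lambda_\kappa(t):=\E\lambda\bigl(\sqrt{1-\kappa}\,t+\sqrt\kappa Z\bigr).
\end{equation}

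\begin{lem}[Restriction formula]\label{lem:flow}
Let $f:\{\pm1\}^n\to[0,1]$ have mean $a\in(0,1)$, and let
$\kappa(u)=(\theta-u)/(1-u)$. Then
\[
\MI[f]-G_\theta(a)\le\int_0^\theta\E\,\Gamma_{\kappa(u)}(f_u)\,
\frac{du}{1-u},
\]
where $\Gamma_\kappa(g):=0$ if $M(g)\in\{0,1\}$, and otherwise
\[
\Gamma_\kappa(g):=\sum_iB_\kappa(M,\hat g_i)
-\frac12w_\kappa(M)I(M)^2-\frac\eta{12}K(g).
\]
Moreover, $k(u):=\E K(f_u)/(1-u)$ is nondecreasing in $u$.
\end{lem}

\begin{IEEEproof}
The function $\chi(M,\beta)=\beta^4(M^{-3}+(1-M)^{-3})$ is jointly convex.
Let $S$ contain each coordinate other than $i$ independently with
probability $u$. Then
\begin{equation}\label{eq:k}
k(u)=\sum_i\E\,\chi\bigl(\E[f\mid\mathbf X_S],\,
\E[fX_i\mid\mathbf X_S]\bigr),
\end{equation}
where the conditioning includes the set $S$. Jensen's inequality shows
that $k$ is nondecreasing.

\medskip\noindent\emph{Step 1: Comparison with erasures.}
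Let $s\in[0,1]$. Send each coordinate, with probability $s$, through the
erasure channel that reveals its input with probability $\theta$.
Otherwise send it through the given channel. These choices are
independent and known to the receiver. Let $P(s)$ be the mutual
information between $U$ and the output. It is a polynomial in $s$, with
$P(0)=\MI[f]$ and $P(1)=H(a)-\E H(M(f_\theta))$.

Let $M_i$ and $\beta_i$ be the conditional expectations of $f$ and $fX_i$
given all outputs except the $i$-th. An observation of $X_i$ with
reliability $r$ changes $M_i$ to $M_i\pm r\beta_i$, each with probability
$1/2$. By the chain rule,
\[
P'(s)=\sum_i\E\bigl[\theta B_0(M_i,\beta_i)-B_0(M_i,R\beta_i)\bigr],
\]
with $R$ independent of $(M_i,\beta_i)$. Now
$B_0(M,\beta)=Mh(\beta/M)+(1-M)h(\beta/(1-M))$. Expand $h$ by
\eqref{eq:h}, and use $\E R^{2j}\le\theta$ together with \eqref{eq:eta}.
This gives
\[
P'(s)\ge\frac{\eta\theta}{12}\sum_i\E\,\chi(M_i,\beta_i)
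\ge\frac{\eta\theta}{12}\,k(s\theta).
\]
The last step is Jensen's inequality, retaining only the coordinates
revealed by the erasure channel. Hence
$\MI[f]\le P(1)-\frac\eta{12}\int_0^\theta k(u)\,du$.

\medskip\noindent\emph{Step 2: Revealing the coordinates.}
As $u$ increases, each free coordinate becomes fixed at rate $1/(1-u)$.
Since $\kappa'(u)=-(1-\kappa)/(1-u)$, equation \eqref{eq:pde} gives
\[
\frac d{du}\E\Psi_{\kappa(u)}(M(f_u))
=\frac1{1-u}\,\E\Bigl[\frac12w_{\kappa(u)}(M)I(M)^2
-\sum_iB_{\kappa(u)}(M,\hat g_i)\Bigr],
\]
where $g=f_u$ and $M=M(g)$. Restrictions with $M\in\{0,1\}$ contribute
zero. The expectation on the left equals $H(a)-G_\theta(a)$ at $u=0$ and
$H(a)-P(1)$ at $u=\theta$. Integrating and using Step~1 proves the lemma.
\end{IEEEproof}

\subsection{Estimate for a single restriction}

\begin{prop}\label{prop:point}
There are $a_1\in(0,1/2)$ and $c_1,C_1>0$, depending only on $\eta$, such
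that for all $\kappa\in[0,1-\eta]$ and all $g:\{\pm1\}^m\to[0,1]$,
\[
\Gamma_\kappa(g)\le-c_1\bigl(K(g)+d(g)\bigr)
+C_1Q(g)\,1\{\bM(g)\ge a_1\}.
\]
\end{prop}

\begin{IEEEproof}
By symmetry we may assume $0<M\le1/2$.

\medskip\noindent\emph{Step 1: The weight near zero.}
Let $\omega(M)=Mw_\kappa(M)$ and $\sigma(t)=\bPhi(t)/\phi(t)$. By
\eqref{eq:w}, $\omega=\sqrt{1-\kappa}\,\Lambda_\kappa(t)\sigma(t)$. The
standard expansion of the Mills ratio shows that $\lambda(x)-|x|$,
$\lambda'$, and $\lambda''$ are bounded. Hence
$\Lambda_\kappa(t)=\sqrt{1-\kappa}\,t+O(1)$, and $\Lambda_\kappa'$ and
$\Lambda_\kappa''$ are bounded. As $t\to\infty$, we also have
$\sigma=1/t+O(t^{-3})$, $\sigma'=O(t^{-2})$, and $\sigma''=O(1/t)$. Since
$M\partial_M=-\sigma\partial_t$, it follows that
\begin{equation}\label{eq:omega}
\omega(M)\to1-\kappa,\qquad M\omega'(M)\to0,\qquad M^2\omega''(M)\to0
\qquad(M\to0),
\end{equation}
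uniformly in $\kappa$. For $0\le e\le1$, Taylor's formula gives
\[
B_\kappa(M,Me)-M\omega(M)h(e)=\frac M2\int_{-e}^e(e-|y|)\,
\frac{\omega(M(1+y))-\omega(M)}{1+y}\,dy .
\]
If $e\le1/2$, the fraction vanishes at $y=0$ and has second derivative
$o(1)$, by \eqref{eq:omega}. Its linear part integrates to zero, so the
right side is $o(1)Me^4$. If $e>1/2$, the numerator is uniformly $o(1)$,
so the right side is $o(1)Mh(e)=o(1)Me^4$.

Fix $\varepsilon=\eta/120$. We can therefore choose
$a_1\le\min\{a_\varepsilon,\bPhi(T_0),\bPhi(1)\}$ so that, for $M\le a_1$
and $|e|\le1$,
\begin{equation}\label{eq:twopoint}
\eta/2\le\omega(M)\le2,\qquad
B_\kappa(M,Me)\le M\omega(M)h(e)+\varepsilon Me^4 .
\end{equation}

\medskip\noindent\emph{Step 2: The case $M<a_1$.}
Use the notation $e_i,\tau,q$ from the proof of
Theorem~\ref{thm:entropic}. Average that theorem, with weight
$1-\varepsilon$, and the upper bound in \eqref{eq:h}, with weight
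$\varepsilon$. This gives
\[
\sum_ih(e_i)-\frac{\tau^2}2\le2\varepsilon q
-\frac\varepsilon2\Bigl(\tau^2-\sum_ie_i^2\Bigr).
\]
By \eqref{eq:level1}, $M(\tau^2-\sum_ie_i^2)\ge\tau d\ge d$. Also
$Mq\le K$ and $w_\kappa I^2=M\omega\tau^2$. So \eqref{eq:twopoint} yields
\[
\Gamma_\kappa(g)\le5\varepsilon K-\frac{\varepsilon\eta}4d-\frac\eta{12}K
=-\frac\eta{24}K-\frac{\varepsilon\eta}4d .
\]

\medskip\noindent\emph{Step 3: The case $M\ge a_1$.}
Here $w_\kappa(M)$ lies between two positive constants, and
$B_\kappa(M,\beta)\le\frac12w_\kappa(M)\beta^2+C\beta^4$. This follows
from Taylor's formula if $|\beta|\le a_1/2$, and from $B_\kappa\le\ln2$
otherwise. Thus
\[
\Gamma_\kappa(g)\le\tfrac12w_\kappa(M)\bigl(b^2-I(M)^2\bigr)+CQ
-\tfrac\eta{12}K .
\]
If $b\le I(M)$, then $b^2-I(M)^2\le-I(a_1)d$. If $b>I(M)$, then $d=0$,
and \eqref{eq:level1} gives $b^2-I(M)^2\le C'Q$.
\end{IEEEproof}

\subsection{Restrictions of moderate mean}

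It remains to absorb the positive term in Proposition~\ref{prop:point}.
We first show that a function close to a threshold function with small
weights has small $Q$. The argument is in the spirit of the stability
form of the $2/\pi$ theorem \cite{MORS}. What matters below is that the
exponent of $D$ exceeds $1$.

\begin{lem}[Rigidity]\label{lem:rigid}
Let $\delta>0$, and let $g:\{\pm1\}^m\to[0,1]$ satisfy $\bM(g)\ge\delta$.
Let $c$ be a unit vector and $s\in\mathbb R$, and put $q=q(c)$ and
$D=D(g;c,s)$. Then
\[
d(g)\le C_\delta(q+D),\qquad Q(g)\le C_\delta(q+D^{3/2}).
\]
\end{lem}

\begin{IEEEproof}
Implied constants depend only on $\delta$. By \eqref{eq:dual} and
Lemma~\ref{lem:stoploss},
\begin{equation}\label{eq:alpha}
b\ge\alpha:=\langle\hat g,c\rangle\ge I(M)-Cq-D .
\end{equation}
This proves the first bound. For the second, we may assume that $q+D$ is
smaller than a suitable constant, since $Q\le1$. Then
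$\alpha\ge I(\delta)/2$. Write $\hat g=\alpha c+r$, with $r\perp c$. By
\eqref{eq:level1} and \eqref{eq:alpha},
\[
\|r\|_2^2=b^2-\alpha^2\le b-\alpha\lesssim Q+q+D .
\]
The Berry--Esseen theorem gives $\PP(|\ell_c-s|\le x)\le C(x+q^{1/4})$.
Splitting according to whether $|\ell_c-s|\le\sqrt D$, we find
\begin{equation}\label{eq:L1}
\E|g-1\{\ell_c>s\}|\le C\bigl(\sqrt D+q^{1/4}\bigr).
\end{equation}
Moreover,
$|\E[X_i1\{\ell_c>s\}]|\le\PP(|\ell_c-s|\le2|c_i|)\lesssim q^{1/4}$.
Hence $\|\hat g\|_\infty$, and therefore also $\|r\|_\infty$, is
$\lesssim(q+D)^{1/4}$. It follows that
\[
Q\le8q+8\|r\|_\infty^2\|r\|_2^2\lesssim q+(q+D)^{1/2}(Q+q+D).
\]
Since $q+D$ is small, the term containing $Q$ on the right can be
absorbed into the left side.
\end{IEEEproof}

\begin{lem}[Propagation]\label{lem:prop}
Let $\delta\in(0,1/2)$ and $\gamma=\eta/16$. There is $C=C(\eta,\delta)$
such that, for every $g:\{\pm1\}^m\to[0,1]$ and every $u\le1-\eta$,
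\begin{equation}\label{eq:propa}
\E\bigl[Q(g_u)1\{\bM(g_u)\ge\delta\}\bigr]
\le C\bigl(\bM(g)^\gamma K(g)+d(g)^{1+\gamma}\bigr).
\end{equation}
If also $u\le u_*$, then
\begin{equation}\label{eq:propb}
\PP\bigl(d(g_u)>\delta\bigr)\le C\bigl(\bM(g)^\gamma K(g)+d(g)^6\bigr).
\end{equation}
\end{lem}

\begin{IEEEproof}
Implied constants depend on $\eta$ and $\delta$. The symbols $M,b,Q,K,d$
without an argument refer to $g$, and we may assume $0<M\le1/2$. Choose
$\delta'\in(0,\delta]$ with $I(\delta')\le\delta$. The event
$\mathcal A=\{\bM(g_u)\ge\delta'\}$ contains the events in both
\eqref{eq:propa} and \eqref{eq:propb}. By Markov's inequality and
\eqref{eq:hc1},
\begin{equation}\label{eq:rare}
\PP(\mathcal A)\lesssim M^{2/(2-\eta)}\le M^{1+\eta/2}.
\end{equation}
If $u\le u_*$, then \eqref{eq:hc2} gives $\PP(\mathcal A)\lesssim M^7$.
These two bounds prove the lemma when $b<I(M)/2$, since then
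$d\gtrsim M$.

Now assume $b\ge I(M)/2$. Put $c=\hat g/b$, $q=q(c)$,
$t=\bPhi^{-1}(M)$, and
\[
\zeta=|g-1\{\ell_c>t\}|\,|\ell_c-t|,\qquad D=\E\zeta .
\]
Then $q=Q/b^4\lesssim K/M$. In \eqref{eq:D}, apply Theorem~\ref{thm:yu}
if $t\ge T_0$, and Lemma~\ref{lem:stoploss} otherwise. In both cases
\begin{equation}\label{eq:Dbound}
D\lesssim d+K\lesssim\sqrt M .
\end{equation}
For each fixed $r\ge2$, Khintchine's inequality gives
$\|\zeta\|_r\le\sqrt r+t$. By \eqref{eq:Dbound}, any fixed positive power
of $D$ absorbs the factor $t\le\sqrt{2\ln(1/M)}$. Interpolating between
$L^1$ and $L^r$ with $r$ large, we obtain
\begin{equation}\label{eq:interp}
\|\zeta\|_p\le C_{p,\alpha}D^\alpha
\qquad(1<p\le2,\ 0<\alpha<1/p).
\end{equation}

Let $V$ be the sum of $c_i^2$ over the free coordinates, and let
$\mathcal B=\{V<\eta/2\}$. Since $\E V\ge\eta$, Hoeffding's inequality
gives $\PP(\mathcal B)\le\exp(-\eta^2/(2q))$. Taking a weighted geometric
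mean of this bound and \eqref{eq:rare}, we get
\[
\PP(\mathcal A\cap\mathcal B)\lesssim qM^{1+\eta/4}\lesssim M^\gamma K .
\]
By \eqref{eq:rare} we also have $q\,\PP(\mathcal A)\lesssim M^\gamma K$.

On $\mathcal A\setminus\mathcal B$, the restriction of $\ell_c-t$ has the
form $\sqrt V(\ell_{c'}-s)$, where $c'$ is a unit vector. Here
$q(c')\le q/V^2$ and $D(g_u;c',s)=M(\zeta_u)/\sqrt V$. So on this event
Lemma~\ref{lem:rigid} gives
\[
Q(g_u)\lesssim q+M(\zeta_u)^{3/2},\qquad
1\{d(g_u)>\delta\}\lesssim q+M(\zeta_u)^{14}.
\]
By Cauchy--Schwarz, \eqref{eq:hc1}, and \eqref{eq:interp},
\[
\E M(\zeta_u)^{3/2}\le D^{1/2}\|\zeta\|_{2-\eta}\lesssim D^{1+2\gamma}.
\]
For $u\le u_*$, \eqref{eq:hc2} and \eqref{eq:interp} give
$\E M(\zeta_u)^{14}\le\|\zeta\|_2^{14}\lesssim D^6$. Finally,
\eqref{eq:Dbound} implies
$D^{1+2\gamma}\lesssim d^{1+\gamma}+M^\gamma K$ and
$D^6\lesssim d^6+M^\gamma K$. Adding the contributions proves both
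inequalities.
\end{IEEEproof}

For $f:\{\pm1\}^n\to[0,1]$, define the averaged deficit
\[
\Delta:=\frac1\theta\int_0^\theta\E\bigl[K(f_u)+d(f_u)\bigr]\,du ,
\qquad\text{and set}\qquad v_0:=\frac{u_*\theta}2 .
\]

\begin{lem}[Early restrictions]\label{lem:early}
Let $f$ have mean $a\in(0,1)$. With constants depending only on $\eta$,
\[
K(f)\lesssim\Delta,\qquad d(f)^5\lesssim\Delta,\qquad
\E Q(f_v)\lesssim a\Delta\quad(0\le v\le v_0).
\]
\end{lem}

\begin{IEEEproof}
Since $k$ is nondecreasing, $K(f)=k(0)\le k(\theta/2)\le2\Delta/\eta$.

For $v\le1/2$, \eqref{eq:fourier} gives $\E(M(f_v)-a)^2\le v$ and
$\E b(f_v)^2\le b(f)^2+2v$. Since $I$ is $1/2$-H\"older, it follows that
$\E d(f_v)\ge d(f)-Cv^{1/4}$. Thus $\E d(f_v)\ge d(f)/2$ for
$v\le c\,d(f)^4$, where $c>0$ is a small absolute constant. This gives
the second bound.

For the third, fix $i$, and let $S$ be as in \eqref{eq:k} with
$u=\theta/2$. Put $\beta_S=\E[fX_i\mid\mathbf X_S]$ and
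$M_S=\E[f\mid\mathbf X_S]$. Let $S'$ retain each element of $S$ with
probability $2v/\theta\le u_*$. Conditionally on $S$, \eqref{eq:hc2} and
Cauchy--Schwarz give
\[
\E\beta_{S'}^4\le\bigl(\E\beta_S^2\bigr)^2
\le\E\bigl[\beta_S^4/M_S^3\bigr]\,\E M_S^3
\le a\,\E\bigl[\beta_S^4/M_S^3\bigr].
\]
Averaging over $S$ and summing over $i$ yields
$\E Q(f_v)\le a\,k(\theta/2)$.
\end{IEEEproof}

\subsection{Proof of Gaussian optimality}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Let $a\le1/2$, and put
$\mathcal E(u)=\E[Q(f_u)1\{\bM(f_u)\ge a_1\}]$. By Lemma~\ref{lem:flow}
and Proposition~\ref{prop:point},
\begin{equation}\label{eq:final}
\MI[f]-G_\theta(a)\le\theta\Bigl(-c_1\Delta
+\frac{C_1}\eta\sup_{u\le\theta}\mathcal E(u)\Bigr).
\end{equation}
We show that the supremum is an arbitrarily small multiple of $\Delta$
when $a$ is small. For $u\le v_0$, Lemma~\ref{lem:early} gives
$\mathcal E(u)\lesssim a\Delta$.

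Now let $v\le v_0\le u\le\theta$. Then $f_u$ is a random restriction of
$f_v$ with parameter $(u-v)/(1-v)\le\theta$. Apply \eqref{eq:propa} to
$g=f_v$ with threshold $a_1$. Split the resulting terms according to
whether $\bM(f_v)$ and $d(f_v)$ exceed a number $\delta\in(0,1/2)$. This
gives
\[
\mathcal E(u)\le C_2\Bigl(\delta^\gamma\,\E\bigl[K(f_v)+d(f_v)\bigr]
+2\delta^{-3}\,\E Q(f_v)+\PP\bigl(d(f_v)>\delta\bigr)\Bigr),
\]
where $C_2$ depends only on $\eta$. By Lemma~\ref{lem:early},
$\E Q(f_v)\lesssim a\Delta$. By \eqref{eq:propb}, Lemma~\ref{lem:early},
and $d(f)\le I(a)\lesssim\sqrt a$,
\[
\PP\bigl(d(f_v)>\delta\bigr)
\le C(\eta,\delta)\bigl(a^\gamma K(f)+d(f)^6\bigr)
\le C'(\eta,\delta)\,a^\gamma\Delta .
\]
Averaging over $v\in[0,v_0]$, we conclude that
\[
\sup_{u\le\theta}\mathcal E(u)\le
\Bigl(\frac{2C_2}{u_*}\,\delta^\gamma+C''(\eta,\delta)\,a^\gamma\Bigr)
\Delta .
\]
Choose first $\delta$ and then $a_0\le\bPhi(T_0)$, both depending only on
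$\eta$, so that the bracket is at most $c_1\eta/(2C_1)$ for $a\le a_0$.
Then \eqref{eq:final} gives $\MI[f]\le G_\theta(a)-c_1\theta\Delta/2$.
Lemma~\ref{lem:early} now yields the first inequality in
\eqref{eq:main}. The second holds because $K(f)>0$ if $b(f)>0$, and
$d(f)>0$ if $b(f)=0$.

For the matching lower bound, let $a$ be dyadic and $t=\bPhi^{-1}(a)$.
Consider unit vectors $c^{(n)}$ and functions $f_n$ of mean $a$ such that
\begin{equation}\label{eq:seq}
\|c^{(n)}\|_\infty\to0,\qquad
\E\bigl|f_n-1\{\ell_{c^{(n)}}>t\}\bigr|\to0 .
\end{equation}
The indicator of $a2^n$ points with the largest values of $\sum_ix_i$ is
such a sequence. The statistic
$\theta^{-1/2}\sum_ic_i^{(n)}R_iX_i\xi_i$ is a function of $\mathbf Y$.
It has variance $1$ and covariance $\sqrt\theta$ with $\ell_{c^{(n)}}$.
By the bivariate central limit theorem, the pair formed by $U$ and this
statistic converges in law to
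$(1\{Z>t\},\sqrt\theta Z+\sqrt{1-\theta}Z')$. Data processing and the
lower semicontinuity of mutual information give
$\liminf_n\MI[f_n]\ge G_\theta(a)$.
\end{IEEEproof}

\section{Application to Optimizing Sequences}\label{sec:seq}

The remainder in \eqref{eq:main} identifies all functions that come close
to the optimum.

\begin{cor}
Assume \eqref{eq:eta}, fix $a\in(0,a_0]$, and let $t=\bPhi^{-1}(a)$. Let
$f_n$ be $[0,1]$-valued functions of mean $a$ on cubes of arbitrary
dimensions. Then $\MI[f_n]\to G_\theta(a)$ if and only if \eqref{eq:seq}
holds for some unit vectors $c^{(n)}$.
\end{cor}

\begin{IEEEproof}
The last paragraph of the preceding proof shows, for every $a\in(0,1)$,
that \eqref{eq:seq} implies $\liminf_n\MI[f_n]\ge G_\theta(a)$. Together
with \eqref{eq:main}, this proves sufficiency.

Conversely, suppose that $\MI[f_n]\to G_\theta(a)$. By \eqref{eq:main}
and \eqref{eq:level1}, $Q(f_n)\to0$ and $b(f_n)\to I(a)$. Hence
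$c^{(n)}=\hat f_n/b(f_n)$ satisfies $q(c^{(n)})\to0$. By \eqref{eq:D} and
Theorem~\ref{thm:yu}, $D(f_n;c^{(n)},t)\le d(f_n)\to0$. Now
\eqref{eq:L1} gives \eqref{eq:seq}.
\end{IEEEproof}

\section{Comparisons}\label{sec:comp}

Integrating \eqref{eq:pde} and using \eqref{eq:w}, we obtain
\[
G_\theta(a)=\frac{\phi(t)}2\int_0^\theta
\frac{\Lambda_\kappa(t)}{\sqrt{1-\kappa}}\,d\kappa .
\]
Let $L=\ln(1/a)$. As $x\to\infty$ we have $\lambda(x)=x+1/x+O(x^{-3})$.
As $a\to0$ we have $\phi(t)=a(t+1/t+O(t^{-3}))$ and
$t^2=2L-\ln(4\pi L)+o(1)$. Therefore, for fixed $\theta$,
\begin{equation}\label{eq:exp}
G_\theta(a)=a\Bigl(\theta L-\frac\theta2\ln(4\pi L)+\frac\theta2
-\frac12\ln(1-\theta)+o(1)\Bigr).
\end{equation}

\emph{Earlier bounds.} Theorem~\ref{thm:erkip} gives
$\theta a(L+1)+O(a^2)$. The contraction theorem of \cite{OpenAI} compares
$U$ with a noisy coordinate that carries the same information about
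$\mathbf X$. It gives $h(\rho e)$, where $h(e)=H(a)$, and by \eqref{eq:h}
this is $\theta H(a)-O(H(a)^2)$. Both bounds exceed the true value by
$(\theta/2+o(1))\,a\ln L$.

\emph{The high-noise limit.} For binary symmetric channels with
$\rho^2\le1/2$, one value of $a_0$ suffices. Dividing \eqref{eq:main} by
$\theta$ and letting $\rho\to0$ returns the inequality
$\mathbf W_1\le I(a)^2$ of \cite{Yu}.

\emph{Erasure channels.} A subcube of density $a$ has
$\MI[f]\ge\theta aL$, because the relative entropy between the law of
$\mathbf Y$ given $U=1$ and the law of $\mathbf Y$ is $\theta L$. By
\eqref{eq:exp}, this exceeds $G_\theta(a)$ for small $a$. So erasure
channels are exactly the channels for which Gaussian optimality at small
means fails.

\emph{Vanishing noise.} Fix $a=2^{-k}$, and let the crossover probability
$\epsilon$ tend to zero. By Fano's inequality, a subcube has
$H(a)-\MI[f]=O(\epsilon\ln\frac1\epsilon)$. On the other hand,
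\eqref{eq:G} shows that $H(a)-G_\theta(a)$ is at least of order
$\sqrt\epsilon$. Hence $a_0$ must tend to zero as $\rho\to1$.

\section{Open Problems}\label{sec:open}

Theorem~\ref{thm:main} settles Problem~\ref{prob:main} for small means.
It leaves the following questions for the binary symmetric channel.

\begin{problem}
What is the largest admissible $a_0$ for a given $\rho$, and how fast
does it decay as $\rho\to1$?
\end{problem}

\begin{problem}
What is $\mathcal I(a)$ for $a_0<a<1/2$? For fixed $n$ and small $a$,
which functions are the exact maximizers?
\end{problem}

\appendix[Proof of Lemma~\ref{lem:stoploss}]

We may assume that all $c_i$ are nonzero. Write $q=q(c)$ and
$\Pi(x)=\prod_i\cos(c_ix)$. The formulas $y_+=(|y|+y)/2$ and
$|y|=\frac2\pi\int_0^\infty(1-\cos xy)\,x^{-2}dx$ give
\[
|\E(\ell_c-s)_+-\E(Z-s)_+|\le\frac1\pi\int_0^\infty
\frac{|\Pi(x)-e^{-x^2/2}|}{x^2}\,dx .
\]
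For $x\le q^{-1/4}$ we have $|c_ix|\le1$ for all $i$. Hence
$0\le e^{-x^2/2}-\Pi(x)\le Cqx^4e^{-x^2/2}$, and this range contributes
$O(q)$.

For $x>q^{-1/4}$, the Gaussian term contributes $O(q)$. The weighted
AM--GM inequality gives
\[
|\Pi(x)|\le\sum_ic_i^2\,|\cos(c_ix)|^{1/c_i^2}.
\]
When $|c_i|x\le\pi/2$, the $i$-th power is at most $e^{-x^2/2}$, so these
parts again contribute $O(q)$ in total. The remaining part of the $i$-th
term contributes at most
\[
|c_i|^3\int_{\pi/2}^\infty|\cos y|^{1/c_i^2}\,\frac{dy}{y^2}\le Cc_i^4,
\]
because the integral of $|\cos y|^{1/c_i^2}$ over one period is
$O(|c_i|)$. Summing over $i$ completes the proof.

\begin{thebibliography}{99}
\bibitem{Erkip} E.~Erkip, \emph{The Efficiency of Information in
Investment}, Ph.D. thesis, Stanford University, 1996.
\bibitem{CK} T.~A. Courtade and G.~R. Kumar, ``Which Boolean functions
maximize mutual information on noisy inputs?'' \emph{IEEE Trans. Inf.
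Theory}, vol.~60, 2014.
\bibitem{Sam} A.~Samorodnitsky, ``On the entropy of a noisy function,''
\emph{IEEE Trans. Inf. Theory}, vol.~62, 2016.
\bibitem{Chen} Z.~Chen, A.~Gohari, A.~Javanmard, H.~Lin, V.~Mirrokni,
C.~Nair, and D.~P. Woodruff, ``A proof of the most informative Boolean
function conjecture,'' arXiv:2609.24931, 2026.
\bibitem{KyTran} V.~K. Ky and T.~Tran, ``Dictators are most
informative,'' arXiv:2609.24184, 2026.
\bibitem{MB} H.~Mahdavifar and A.~Beirami, ``The most informative bit and
beyond: A proof of the Courtade--Kumar conjecture and multibit
extensions,'' arXiv:2609.26444, 2026.
\bibitem{OpenAI} OpenAI, ``Sharp binary-information contraction on the
discrete cube,'' preprint, github.com/openai/math, September 2026.
\bibitem{KOW} G.~Kindler, R.~O'Donnell, and D.~Witmer, ``Remarks on the
most informative function conjecture at fixed mean,'' arXiv:1506.03167,
2015.
\bibitem{Borell} C.~Borell, ``Geometric bounds on the Ornstein--Uhlenbeck
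velocity process,'' \emph{Z. Wahrsch. Verw. Gebiete}, vol.~70, 1985.
\bibitem{MOO} E.~Mossel, R.~O'Donnell, and K.~Oleszkiewicz, ``Noise
stability of functions with low influences: Invariance and optimality,''
\emph{Ann. of Math.}, vol.~171, 2010.
\bibitem{Yu} L.~Yu, ``On average distance, level-1 Fourier weight, and
Chang's lemma,'' arXiv:2504.02593.
\bibitem{PW} Y.~Polyanskiy and Y.~Wu, ``Strong data-processing
inequalities for channels and Bayesian networks,'' in \emph{Convexity and
Concentration}, Springer, 2017.
\bibitem{Eldan} R.~Eldan, ``A two-sided estimate for the Gaussian noise
stability deficit,'' \emph{Invent. Math.}, vol.~201, 2015.
\bibitem{DMN} A.~De, E.~Mossel, and J.~Neeman, ``Majority is Stablest:
Discrete and SoS,'' \emph{Theory Comput.}, vol.~12, 2016.
\bibitem{EMR} R.~Eldan, D.~Mikulincer, and P.~Raghavendra, ``Noise
stability on the Boolean hypercube via a renormalized Brownian motion,''
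in \emph{Proc. STOC}, 2023.
\bibitem{IMR} R.~Impagliazzo, C.~Moore, and A.~Russell, ``An entropic
proof of Chang's inequality,'' \emph{SIAM J. Discrete Math.}, vol.~28,
2014.
\bibitem{Haagerup} U.~Haagerup, ``The best constants in the Khintchine
inequality,'' \emph{Studia Math.}, vol.~70, 1981.
\bibitem{YuK} L.~Yu, ``A sharp small-coefficient variant of Khintchine's
inequality and the sharp $\pi/2$ theorem,'' arXiv:2608.29703, 2026.
\bibitem{OD} R.~O'Donnell, \emph{Analysis of Boolean Functions},
Cambridge University Press, 2014.
\bibitem{MORS} K.~Matulef, R.~O'Donnell, R.~Rubinfeld, and R.~A.
Servedio, ``Testing halfspaces,'' \emph{SIAM J. Comput.}, vol.~39, 2010.
\end{thebibliography}

\end{document}
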